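\documentclass[twocolumn,twoside]{IEEEtran}

\usepackage{amssymb,amsfonts,amsmath,amsthm}

\DeclareMathOperator{\linspan}{Span}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\dist}{dist}

\newcommand{\ef}{\mathbb{F}}
\newcommand{\efq}{\ef_q}
\newcommand{\efqm}{\ef_{q^m}}
\newcommand{\rs}{\mathsf{RS}}
\newcommand{\inv}{\mathcal{I}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Acos}{A_{\mathrm{cos}}}
\newcommand{\Asub}{A_{\mathrm{sub}}}

\newtheorem{proposition}{Proposition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{theorem}[proposition]{Theorem}

\begin{document}
\title{List Decoding Reed--Solomon Codes Evaluated on Subspaces and Their Cosets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the list decoding of Reed--Solomon (RS) codes whose evaluation set has additive structure. Let $W\subseteq\efqm$ be any $\efq$-linear subspace. We show that the RS code of length $n$ and rate $R$ evaluated on $N\geq 96L^3/\eps^2$ random cosets of $W$ is, with probability at least $0.99$, list decodable with list size $L$ up to radius $\frac{L}{L+1}(1-R-\eps)$, provided that $q^m\geq Ln^22^{2(L+3)|W|/\eps}$. Hence a number of cosets that is independent of the length suffices to approach capacity with optimal list size. This holds also for $q=2$, where full-length RS codes have superpolynomial lists. For a single random subspace of a large field we prove a quasi-polynomial bound on the list size near capacity, both for list decoding and for list recovery. For list recovery, no subspace avoids quasi-polynomial lists. The proofs use linearized polynomials to deform the evaluation set while barely increasing the degrees of the codewords.
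\end{abstract}

\section{Introduction}

A code of length $n$ is {\it $(\tau,L)$-list decodable} if every Hamming ball of radius $\tau n$ contains at most $L$ codewords. Every Reed--Solomon (RS) code of rate $R$ can be list decoded up to the {\it Johnson radius} $1-\sqrt{R}$~\cite{GS}. Over large alphabets, the limit for all codes is the {\it capacity} $1-R$. For a fixed $L$, the {\it generalized Singleton bound} of Shangguan and Tamo~\cite{ST} limits the radius to $\frac{L}{L+1}(1-R)$, up to lower order terms.

Whether an RS code goes beyond the Johnson radius depends on its evaluation set. In characteristic two, the preferred sets are linear subspaces and unions of a few cosets of a subspace. These sets support the additive fast Fourier transform~\cite{Cantor,GM} and the folding step of the FRI proximity test~\cite{FRI}.

For evaluation points without structure the picture is essentially complete. Brakensiek, Gopi, and Makam~\cite{BGM} proved that independent random points in an exponentially large field attain the generalized Singleton bound. Allowing a gap of $\eps$, the field size was reduced to quadratic by Guo and Zhang~\cite{GZ}, and to linear by Alrabiah, Guruswami, and Li~\cite{AGL}. In 2026, Brakensiek {\it et al.} approached capacity for arbitrary evaluation points over prime fields (see the account in~\cite{ZWK}).

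For additive evaluation sets in small characteristic, the known results point in the opposite direction. Guruswami and Rudra~\cite{GR} obtained superpolynomial lists for list recovery from BCH subcodes. Ben-Sasson, Kopparty, and Radhakrishnan~\cite{BKR} obtained large lists from subspace polynomials. Recently, Zhu~\cite{Zhu} showed that at every fixed rate, full-length RS codes over $\ef_{2^m}$ have superpolynomial lists at a constant gap from capacity, and asked which fields and evaluation sets admit polynomial lists near capacity. A basic case is that of a set invariant under translation by a subspace $W$, with $n/|W|$ bounded. As far as we know, no such family in bounded characteristic was known to have polynomial, or even quasi-polynomial, lists beyond the Johnson radius.

In this paper we settle this case. For \emph{every} subspace $W$ of a large enough field, the union of $O(L^3/\eps^2)$ random cosets of $W$ attains the generalized Singleton bound up to $\eps$ (Theorem~\ref{thm:main}). In particular, $O(\eps^{-5})$ cosets give radius $1-R-\eps$ with list size $O(1/\eps)$. The subspace $W$ may be a binary subfield, on which the lists of~\cite{Zhu} occur. Conversely, $\Omega(1/\eps)$ cosets are necessary for a list size independent of $n$.

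We also treat a single random subspace. Here all lists near capacity span a space of polylogarithmic dimension, so their size is quasi-polynomial (Theorem~\ref{thm:sub}). The same bound holds for list recovery, where it is tight up to the power of $\log n$ in the exponent.

The results have three limitations. They are combinatorial, and give no decoding algorithm. The field size is exponential in the size of the subspace, so it is exponential in $n$ for a bounded number of cosets, and polynomial in $n$ for $|W|=O(\log n)$. Finally, for list decoding on a single subspace we do not reach a polynomial bound.

Our starting point is the repair scheme of Berman, Buzaglo, Dor, Shany, and Tamo~\cite{BBDST}. They observe that a linearized polynomial of low degree is controlled on a whole subspace by its values on a basis, and they meet the resulting rank condition by a random choice. We use the same observation to \emph{move} the evaluation set. Moving a basis of a subspace, or one point in each coset, along a suitable polynomial moves all $n$ points along that polynomial. Differentiating this motion gives operators that preserve every agreement between codewords and increase degrees only slightly. A large list then forces relations whose coefficients are invariant under the motion, and we show that such invariants are very restricted.

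Several other ingredients have earlier sources. Counting the zeros of a Wronskian follows Guruswami and Kopparty~\cite{GK}, and its combination with a partition of the list follows Chen and Zhang~\cite{CZ}. Connected agreement patterns come from~\cite{GLSTW,AGL}. Saving in field size by deleting coordinates is an idea of~\cite{GZ}. Proposition~\ref{prop:matrix} is a variant of the classical Wronskian criterion in positive characteristic~\cite{GV}, and the operators used for a single subspace are the Steenrod powers of invariant theory~\cite{Smith}.

Section~\ref{sec:prelim} fixes notation and recalls two standard tools. Section~\ref{sec:deform} develops the deformations and describes their invariants. The main theorems are proved in Section~\ref{sec:main}, and explicit versions are given in Section~\ref{sec:explicit}. Section~\ref{sec:examples} contains examples and lower bounds, and Section~\ref{sec:conclusion} lists open questions.

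\section{Preliminaries}\label{sec:prelim}

Throughout, $q$ is a power of the prime $p$, $0<\eps<1$, and $(x)_+=\max\{x,0\}$.

\subsection{Linearized Polynomials and Laurent Series}

For a finite $\efq$-linear subspace $W$ of a field, let
$$
\pi_W(X)=\prod_{w\in W}(X-w).
$$
This polynomial is {\it linearized}, that is, it has the form $\sum_j c_jX^{q^j}$~\cite[Ch.~3]{LN}. Hence it is $\efq$-linear and constant on the cosets of $W$. Its derivative is the nonzero constant $c_0$.

For a field $K$, we expand $u\in K(X)$ as a Laurent series $u=\sum_e u_eX^e$ in $1/X$. We write $\supp(u)=\{e:u_e\neq0\}$ and $\deg(u)=\max\supp(u)$. The $r$th {\it Hasse derivative} of $u$ is $u^{(r)}=\sum_e\binom{e}{r}u_eX^{e-r}$.

\subsection{Reed--Solomon Codes and Agreement Patterns}

For a set $A\subseteq K$ of size $n$, the code $\rs(A,k)$ consists of the evaluations on $A$ of the polynomials in $K[X]$ of degree less than $k$. We identify codewords with polynomials, write $R=k/n$, and denote Hamming distance by $\dist$.

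In {\it list recovery} one is given sets $S_a\subseteq K$, $a\in A$, of size at most $\ell$. The {\it list with agreement $T$} consists of the codewords $f$ such that $f(a)\in S_a$ for at least $T$ points $a$. List decoding is the case $\ell=1$.

\begin{definition}
A {\it pattern} on a finite set $J$, $|J|\geq2$, is a family $(J_a)_{a\in A}$ of subsets of $J$. A {\it solution} is a family of codewords $(f_j)_{j\in J}$ with $f_j(a)=f_{j'}(a)$ whenever $j,j'\in J_a$. It is {\it trivial} if all $f_j$ are equal. The pattern is {\it $T$-connected} if, for every $s\geq1$ and every partition of $J$ into $s+1$ nonempty parts,
\begin{equation}\label{eq:conn}
\sum_{a\in A}(\mu_a-1)_+\geq sT,
\end{equation}
where $\mu_a$ is the number of parts that meet $J_a$.
\end{definition}

The next lemma is standard~\cite{GLSTW,AGL}.

\begin{lemma}\label{lem:pattern}
Suppose that distinct codewords $f_0,\ldots,f_L$ and a word $y$ satisfy $\sum_j\dist(f_j,y)\leq L(n-T)$. Then some $T$-connected pattern on at most $L+1$ indices has a nontrivial solution.
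\end{lemma}

\begin{proof}
Let $G_a=\{j:f_j(a)=y_a\}$ and $\wt(J)=\sum_a(|G_a\cap J|-1)_+$. Since $\sum_a|G_a|\geq n+LT$, we have $\wt(\{0,\ldots,L\})\geq LT$. Take a minimal $J$ with $|J|\geq2$ and $\wt(J)\geq(|J|-1)T$, and put $J_a=G_a\cap J$. For a partition $P_0,\ldots,P_s$ of $J$, the left-hand side of~(\ref{eq:conn}) equals $\wt(J)-\sum_i\wt(P_i)$. By minimality, $\wt(P_i)\leq(|P_i|-1)T$, and~(\ref{eq:conn}) follows.
\end{proof}

\subsection{Counting Points}

We use two facts on affine varieties over the algebraic closure $\overline{\ef}$ of a finite field $\ef$. The degree of a variety is the sum of the degrees of its components. First, the degree of an intersection is at most the product of the degrees~\cite{Heintz}. Second, a variety of dimension $e$ and degree $\Delta$ has at most $\Delta|\ef|^e$ points with coordinates in $\ef$~\cite{HS}.

\begin{lemma}\label{lem:count}
Let $Z\subseteq\overline{\ef}^N$ be the zero set of polynomials of degree at most $\delta$. If $\dim Z\leq N-c$, where $1\leq c\leq N$, then $|Z\cap\ef^N|\leq\delta^c|\ef|^{N-c}$.
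\end{lemma}

\begin{proof}
Intersect $c$ hypersurfaces in turn, each defined by a generic $\overline{\ef}$-linear combination of the given polynomials. Before each step, no component of the current intersection is contained in $Z$, because its dimension exceeds $N-c$. So each step lowers the dimension. The final intersection contains $Z$, has dimension at most $N-c$, and has degree at most $\delta^c$.
\end{proof}

\section{Deformations of RS Codes Evaluated on Subspaces and Cosets}\label{sec:deform}

In this section the evaluation set is generic. Let $E\supseteq\efq$ be a finite field, and let $K=E(t_1,\ldots,t_N)$, where the $t_i$ are indeterminates. For a subspace $W\subseteq E$, the two sets of interest are
\begin{align*}
\Acos&=\{w+t_i~:~w\in W,\ 1\leq i\leq N\},\\
\Asub&=\linspan_{\efq}(t_1,\ldots,t_N).
\end{align*}

For $h\in E[X]$, define an $E$-algebra homomorphism $\Phi_h\colon K(X)\to K(X)[[z]]$ by
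$$
t_i\mapsto t_i+zh(t_i),\qquad X\mapsto X+zh(X).
$$
It is well defined on fractions, since the image of a nonzero polynomial has a nonzero constant term in $z$. Write $\Phi_h=\sum_{r\geq0}z^rD_{h,r}$. Then $D_{h,0}$ is the identity, each $D_{h,r}$ maps $K$ into $K$, and
\begin{equation}\label{eq:leibniz}
D_{h,r}(uv)=\sum_{i=0}^rD_{h,i}(u)D_{h,r-i}(v).
\end{equation}

\begin{definition}
The polynomial $h$ is {\it admissible} for $A\subseteq K$ if $\Phi_h(a)=a+zh(a)$ for all $a\in A$.
\end{definition}

Every power of $\pi_W$ is admissible for $\Acos$, since it is constant on cosets. The polynomial $X^q$ is admissible for $\Asub$, since both sides of the condition are $\efq$-linear in $a$ and agree on a basis.

\begin{lemma}\label{lem:ops}
Let $h$ be admissible for $A$ and let $f\in K[X]$. Then $D_{h,r}f$ is a polynomial of degree at most $\deg(f)+r\deg(h)$, and
$$
(D_{h,r}f)(a)=D_{h,r}(f(a))\quad\text{for all }a\in A.
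$$
\end{lemma}

\begin{proof}
If $f=\sum_ec_eX^e$, then $\Phi_h(f)=\sum_e\Phi_h(c_e)(X+zh(X))^e$, with $\Phi_h(c_e)\in K[[z]]$. This gives the degree bound. Substituting $X=a$ gives $\sum_e\Phi_h(c_e)\Phi_h(a)^e=\Phi_h(f(a))$.
\end{proof}

Fix a set $H$ of admissible polynomials of degree at most $\delta$, and an integer $\rho\geq1$. We call $D_{h,r}$, for $h\in H$ and $1\leq r\leq\rho$, a {\it basic operator}. A {\it word} is a product of basic operators, possibly empty. An element $u\in K(X)$ is {\it invariant} if every basic operator annihilates it. Equivalently, $\Phi_h(u)\equiv u \pmod{z^{\rho+1}}$ for all $h\in H$. Hence the invariants form a field $\inv$, and by~(\ref{eq:leibniz}) all words are $\inv$-linear.

\begin{proposition}\label{prop:matrix}
Let $f_0,\ldots,f_L\in\rs(A,k)$ and let $k'\geq k+L\rho\delta$. There exist $s\leq L$ and a matrix $M\in K[X]^{(s+1)\times(L+1)}$ of rank $s+1$ with the following properties.
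\begin{enumerate}
\item The first row is $(1,\ldots,1)$. Every other row is $(Df_0,\ldots,Df_L)$ for a word $D$ of length at most $L$.
\item The maximal minors of $M$ have degree at most $sk'$. If $a\in A$ and $f_j(a)=f_{j'}(a)$, then columns $j$ and $j'$ are congruent modulo $X-a$.
\item The row space of $M$ over $K(X)$ contains $(f_0,\ldots,f_L)$.
\item If $M_B$ is a nonsingular maximal submatrix of $M$, then all entries of $M_B^{-1}M$ are invariant.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $V_i\subseteq K(X)^{L+1}$ be spanned by $(1,\ldots,1)$ and the vectors $(Df_0,\ldots,Df_L)$, where $D$ runs over the words of length at most $i$. These spaces increase with $i$, so $V_i=V_{i+1}$ for some $i\leq L$. Call this space $V$. Choose the rows of $M$ to be a basis of $V$ taken from the spanning vectors of $V_i$, starting with $(1,\ldots,1)$. Properties 1) and 3) are immediate, and 2) follows from Lemma~\ref{lem:ops}.

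A basic operator maps each spanning vector of $V_i$ into $V_{i+1}=V$. By~(\ref{eq:leibniz}), it maps all of $V$ into $V$. Apply it to a row of $M_B^{-1}M$. In the columns of $M_B$ this row has entries $0$ and $1$, so the result is a vector of $V$ that vanishes in these columns. The only such vector is zero, which proves 4).
\end{proof}

It remains to understand the invariants. The following lemma eliminates the action on the $t_i$, and leaves a condition on $X$ alone. For $h\in H$ and $0\leq r\leq\rho$, put
$$
\partial_{h,r}u=h^ru^{(r)}.
$$

\begin{lemma}\label{lem:support}
If $u\in\inv$ and $\partial$ is any product of operators $\partial_{h,r}$, then $\supp(\partial u)\subseteq\supp(u)$.
\end{lemma}

\begin{proof}
Let $\sigma_{h,i}$ be the operator that applies $D_{h,i}$ to each coefficient of a Laurent series. The map $\sum_eu_eX^e\mapsto\sum_e\Phi_h(u_e)(X+zh)^e$ is a ring homomorphism into $K((1/X))[[z]]$. It agrees with $\Phi_h$ on $K[X]$, and hence on $K(X)$. Comparing coefficients of $z^r$ gives
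$$
D_{h,r}=\sum_{i=0}^r\sigma_{h,i}\,\partial_{h,r-i}.
$$
The operators $\sigma_{h,i}$ are $E$-linear, while the operators $\partial_{h,r}$ act on the sequence of coefficients by linear maps with entries in $E$. So the two families commute.

Let $\Sigma$ be the ring of operators generated by the $\sigma_{h,i}$. For $u\in\inv$ and $1\leq r\leq\rho$ we have $\partial_{h,r}u=-\sum_{i\geq1}\sigma_{h,i}\partial_{h,r-i}u$. Induction on $r$ gives $\partial_{h,r}u\in\Sigma u$. By commutativity, $\Sigma u$ is closed under every $\partial_{h,r}$. Finally, no element of $\Sigma$ enlarges the support.
\end{proof}

For a union of cosets, the invariants are highly inseparable.

\begin{proposition}\label{prop:invcos}
Let $H=\{\pi_W^2,\pi_W^3\}$, and let $Q$ be the least power of $p$ that exceeds $\rho$. Then $\inv\subseteq K(X^Q)$.
\end{proposition}

\begin{proof}
Suppose that $u\in\inv\setminus K(X^Q)$. Write $u=v_0(Y)$ with $Y=X^r$, where $r$ is the largest possible power of $p$. Then $r\leq\rho$ and $v_0'\neq0$, where primes denote derivatives in $Y$. We have $\pi_W(X)^r=\pi(Y)$ for a polynomial $\pi$ whose derivative is a nonzero constant $c$. For every $v\in K(Y)$, the $r$th Hasse derivative of $v$ with respect to $X$ is $v'$. Hence $\partial_{\pi_W^j,r}$ acts on $K(Y)$ as $v\mapsto\pi^jv'$.

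Given $v_i$ with $v_i'\neq0$, consider $v_{i+1}=\pi^jv_i'$ for $j\in\{2,3\}$. Then
$$
v_{i+1}'=\pi^{j-1}\,(jc\,v_i'+\pi v_i'').
$$
The two possible expressions in parentheses differ by $cv_i'$, so one of them has degree at least $\deg(v_i')$. With that choice of $j$ we get $\deg(v_{i+1}')>\deg(v_i')$. Thus the degrees of the $v_i'$, and therefore those of the $v_i$, are unbounded. But Lemma~\ref{lem:support} gives $\deg(v_i)\leq\deg(v_0)$ for all $i$, a contradiction.
\end{proof}

For a single subspace, the invariants are sparse.

\begin{proposition}\label{prop:invsub}
Let $H=\{X^q\}$ and $\rho=q^b$. Let $\Delta\in K[X]$ be nonzero, let $B\geq0$ be an integer, and put $S=\lfloor B/q^b\rfloor+1$. Then the $K$-span of
$$
\{u\in\inv~:~\Delta u\in K[X],\ \deg(\Delta u)\leq B\}
$$
has dimension at most $(S+1)(b+1)^S$.
\end{proposition}

\begin{proof}
Let $u$ belong to this set. With $h=X^q$ we have $\partial_{h,r}X^e=\binom{e}{r}X^{e+r(q-1)}$. By Lemma~\ref{lem:support}, if $e\in\supp(u)$, $r\leq q^b$, and $\binom{e}{r}\neq0$ in $K$, then $e+r(q-1)\in\supp(u)$.

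Let $e_0,\ldots,e_{b-1}$ be the base-$q$ digits of $e\bmod q^b$, and let $\nu(e)$ be their sum. In characteristic $p$,
$$
(1+Z)^e\equiv\prod_{i<b}(1+Z^{q^i})^{e_i}\pmod{Z^{q^b}},
$$
also for negative $e$. So $\binom{e}{r}=1$ for $r=e_iq^i$, and we may replace $e$ by $e-e_iq^i+e_iq^{i+1}$ without leaving $\supp(u)$. In this way, move the highest nonzero digit up to position $b$, then the next one, and so on. We conclude that
$$
q^b\left(\lfloor e/q^b\rfloor+\nu(e)\right)\in\supp(u).
$$
This number is at most $\deg(u)\leq B-\deg(\Delta)$. If $e\geq-\deg(\Delta)$, it follows that $q^b\nu(e)<B+q^b$, so $\nu(e)\leq S$.

A nonzero element of $\Delta^{-1}K[X]$ has degree at least $-\deg(\Delta)$. Hence an element of the span is determined by its coefficients at the exponents $e$ with $-\deg(\Delta)\leq e\leq B-\deg(\Delta)$ and $\nu(e)\leq S$. In this range, $\lfloor e/q^b\rfloor$ takes at most $S+1$ values. At most $(b+1)^S$ residues modulo $q^b$ have digit sum at most $S$.
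\end{proof}

\section{Existence of List Decodable Codes}\label{sec:main}

The following theorem is our main result.

\begin{theorem}\label{thm:main}
Let $W\subseteq\efqm$ be an $\efq$-linear subspace, let $L\geq1$ and $N\geq96L^3/\eps^2$ be integers, and let $1\leq k\leq n=N|W|$. Assume that
$$
q^m\geq Ln^2\,2^{2(L+3)|W|/\eps}.
$$
Choose $\beta_1,\ldots,\beta_N\in\efqm$ independently and uniformly, and let $A=\bigcup_i(\beta_i+W)$. With probability at least $0.99$, we have $|A|=n$, and
\begin{equation}\label{eq:avg}
\sum_{j=0}^L\dist(f_j,y)>L(n-k-\eps n)
\end{equation}
for every word $y$ and all distinct $f_0,\ldots,f_L\in\rs(A,k)$. In that case the code is $\left(\frac{L}{L+1}(1-R-\eps),L\right)$-list decodable.
\end{theorem}

For $W=\{0\}$, a stronger statement is known~\cite{GZ,AGL}. The point of the theorem is that $N$ does not depend on $|W|$. Taking $L=\lceil1/\eps\rceil$ gives the following.

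\begin{corollary}\label{cor:capacity}
For every $\eps$ there is $N=O(\eps^{-5})$ such that, for every subspace $W$ of a large enough field $\efqm$ and every rate $R$, some union of $N$ cosets of $W$ gives a $(1-R-2\eps,\lceil1/\eps\rceil)$-list decodable RS code.
\end{corollary}

We first treat generic cosets, and then specialize them.

\begin{proposition}\label{prop:gencos}
If $N\geq12L^3/\eps^2$, $n=N|W|$, and $T\geq k+\eps n$, then every $T$-connected pattern on at most $L+1$ indices has only trivial solutions in $\rs(\Acos,k)$.
\end{proposition}

\begin{proof}
Suppose that $(f_j)_{j\in J}$ is a nontrivial solution. The left-hand side of~(\ref{eq:conn}) is at most $sn$, so $T\leq n$. Let $H=\{\pi_W^2,\pi_W^3\}$ and $\rho=\lceil L^2/\eps\rceil\leq2L^2/\eps$. Then $\delta=3|W|$, and
$$
L\rho\delta\leq6L^3|W|/\eps\leq\eps n/2.
$$
So Proposition~\ref{prop:matrix} applies with $k'=k+\eps n/2\leq n$. Let $M$ be the resulting matrix. Since the $f_j$ are not all equal, $s\geq1$.

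Fix a nonsingular maximal submatrix $M_B$, and put $\Delta=\det M_B$. No column of $M$ is zero. Index the rows by $0,\ldots,s$. For $j\in J$, let $\gamma_j$ be the last nonzero entry in column $j$ of $M_B^{-1}M$, and put $j$ in the part $P_i$ if this entry is in row $i$. This partitions $J$ into $s+1$ nonempty parts. If $j_i\in P_i$ for each $i$, then the columns $j_0,\ldots,j_s$ of $M_B^{-1}M$ form a triangular matrix. The corresponding minor of $M$ is therefore
\begin{equation}\label{eq:minor}
\Delta\cdot\gamma_{j_0}\cdots\gamma_{j_s}.
\end{equation}

By Cramer's rule, $\gamma_j$ is a ratio of two polynomials of degree at most $sk'$. By Propositions~\ref{prop:matrix} and~\ref{prop:invcos}, it is a rational function of $X^Q$, where $Q>L^2/\eps$. Since $a\mapsto a^Q$ is injective, $\gamma_j$ has a zero or a pole at no more than $2sk'/Q$ points. Also, $\gamma_j=1$ for the $s+1$ columns of $M_B$. Call $a\in\Acos$ {\it exceptional} if it is a zero or a pole of some $\gamma_j$. The number of exceptional points is at most
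$$
\frac{2s(L-s)k'}{Q}\leq\frac{L^2n}{2Q}<\frac{\eps n}{2}.
$$

Let $a$ be a point that is not exceptional, and let $\mu_a$ be the number of parts that meet $J_a$. Choose $j_0,\ldots,j_s$ so that $\mu_a$ of them lie in $J_a$. These $\mu_a$ columns of $M$ are congruent modulo $X-a$, so~(\ref{eq:minor}) vanishes at $a$ to order at least $(\mu_a-1)_+$. The factors $\gamma_{j_i}$ have order zero at $a$, so the same holds for $\Delta$.

Thus the points that are not exceptional contribute at most $\deg(\Delta)\leq sk'$ to the sum in~(\ref{eq:conn}). Each exceptional point contributes at most $s$. We obtain
$$
sT<sk'+s\eps n/2=s(k+\eps n),
$$
a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $E=\efqm$ and $T=k+\eps n$, and index the coordinates by $W\times\{1,\ldots,N\}$. Fix a $T$-connected pattern on $\{0,\ldots,L'\}$, where $L'\leq L$. After subtracting $f_0$ from all $f_j$, its solutions form the kernel of a matrix $G(t_1,\ldots,t_N)$ with $L'k$ columns. The entries are polynomials of degree less than $k$, so the minors of order $L'k$ have degree less than $Ln^2$. Let $Z\subseteq\overline{E}^N$ be their common zero set.

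Let $c=\lfloor\eps N/2\rfloor$. We claim that $\dim Z\leq N-c-1$. Otherwise, some $N-c$ coordinates are algebraically independent on a component of $Z$. Delete the other $c$ cosets. Each deleted point contributes at most $s$ to~(\ref{eq:conn}), so the remaining pattern is $(k+\eps n/2)$-connected. Since $N-c\geq12L^3/(\eps/2)^2$, Proposition~\ref{prop:gencos} applies with $\eps/2$. It gives a nonzero minor of $G$ of order $L'k$ that involves only the $N-c$ independent coordinates. This minor cannot vanish on the component, and the claim follows.

By Lemma~\ref{lem:count}, the probability that $(\beta_1,\ldots,\beta_N)\in Z$ is at most
$$
\left(Ln^2/q^m\right)^{c+1}\leq\left(2^{-2(L+3)|W|/\eps}\right)^{\eps N/2}=2^{-(L+3)n}.
$$
There are fewer than $2^{(L+1)n+1}$ patterns. The probability that two of the cosets coincide is at most $N^2|W|/(2q^m)\leq2^{-9}$. So, with probability at least $1-2^{-9}-2^{1-2n}>0.99$, the cosets are distinct and no $T$-connected pattern has a nontrivial solution. Lemma~\ref{lem:pattern} then gives~(\ref{eq:avg}).
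\end{proof}

We turn to a single subspace of dimension $d$. For an integer $\ell\geq1$, define
$$
s_0=\lceil2\ell/\eps\rceil,\qquad S_0=\lfloor2s_0^2q^2/\eps\rfloor+1,
$$
and $D_0=s_0(S_0+1)d^{S_0}$. For fixed $q$, $\ell$, and $\eps$, the number $D_0$ is polynomial in $d$.

\begin{theorem}\label{thm:sub}
Let $n=q^d\geq2s_0q/\eps$ and $1\leq k\leq n$, and assume that
$$
q^m\geq200(D_0+1)n^2(\ell+1)^{(D_0+1)n}.
$$
Let $U$ be the $\efq$-span of $d$ independent uniform elements of $\efqm$. With probability at least $0.99$, we have $\dim U=d$, and for all input sets of size at most $\ell$, the list of $\rs(U,k)$ with agreement $k+\eps n$ spans a space of dimension at most $D_0$. In that case every such list has size at most
$$
(\ell n)^{D_0}=\exp\left((\log n)^{O_{q,\ell,\eps}(1)}\right).
$$
\end{theorem}

Again we begin with the generic case, where $E=\efq$ and $N=d$.

\begin{proposition}\label{prop:gensub}
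If $n=q^d\geq2s_0q/\eps$, then for all input sets of size at most $\ell$, the list $\Lambda$ of $\rs(\Asub,k)$ with agreement $k+\eps n$ spans a $K$-space of dimension at most $D_0$.
\end{proposition}

\begin{proof}
We may assume that $\Lambda$ is nonempty, so $k+\eps n\leq n$. Let $b\geq0$ be the largest integer with $s_0q^{b+1}\leq\eps n/2$. Take $H=\{X^q\}$, $\rho=q^b$, and $k'=k+\eps n/2$.

Let $f_0,\ldots,f_s\in\Lambda$, with $s\leq s_0$, be affinely independent over $\inv$. Apply Proposition~\ref{prop:matrix} to them. The matrix $M$ is square. Indeed, otherwise $M_B^{-1}M$ has a nonzero kernel vector $(u_j)$ over $\inv$, and properties 1) and 3) give $\sum_ju_j=\sum_ju_jf_j=0$. Let $\Delta=\det M$.

For a point $a$, let $g_a$ be the number of $j$ with $f_j(a)\in S_a$. These $g_a$ columns fall into at most $\ell$ classes modulo $X-a$, so $\Delta$ vanishes at $a$ to order at least $g_a-\ell$. Summing over $a$ gives
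$$
(s+1)(k+\eps n)-\ell n\leq s(k+\eps n/2).
$$
This implies $s\eps/2<\ell$, so $s<s_0$.

Now take such a family with $s$ maximal. Every $f\in\Lambda$ can be written as $f=\sum_ju_jf_j$, with $u_j\in\inv$ and $\sum_ju_j=1$. Words are $\inv$-linear, so $Df=\sum_ju_jDf_j$ for each word $D$ that defines a row of $M$. By Cramer's rule, $\Delta u_j$ is a polynomial of degree at most $sk'\leq s_0n$.

Apply Proposition~\ref{prop:invsub} with $B=s_0n$. Since $q^b>\eps n/(2s_0q^2)$ and $b+1\leq d$, all the $u_j$, for all $f\in\Lambda$, lie in one $K$-space of dimension at most $(S_0+1)d^{S_0}$. There are at most $s_0$ indices $j$, and the bound follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sub}]
Index the coordinates by $\efq^d$. For $D_0+1$ codewords of a list, record at each coordinate which element of the input set, if any, each codeword takes. There are at most $(\ell+1)^{(D_0+1)n}$ records. Each record gives a linear system $G(t_1,\ldots,t_d)$ in $D_0+1$ unknown codewords, stating that codewords with the same label take the same value.

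Fix a record in which every codeword has at least $k+\eps n$ labeled coordinates. Let $\Gamma$ be a nonzero minor of $G$ whose order is the rank of $G$ over $K$. Its degree is less than $(D_0+1)n^2$. Cramer's rule gives a basis $v_1,v_2,\ldots$ of the kernel, with entries in $\efq[t_1,\ldots,t_d]$, that specializes to a basis of the kernel at every point where $\Gamma\neq0$.

By Proposition~\ref{prop:gensub}, the $D_0+1$ codewords in $\sum_i\lambda_iv_i$ are linearly dependent for all $\lambda_i\in K$. Since $K$ is infinite, the minors of order $D_0+1$ of their coefficient matrix vanish identically in the $\lambda_i$ and the $t_i$. Hence, wherever $\Gamma\neq0$, every solution of the specialized system consists of linearly dependent codewords.

By the Schwartz--Zippel lemma, each $\Gamma$ vanishes at the random point with probability at most $(D_0+1)n^2/q^m$. The $d$ random elements are $\efq$-linearly dependent with probability at most $n/q^m$. A union bound gives a failure probability of at most $0.01$.

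Finally, a codeword $f$ of the list has at least $k$ points of agreement, and evaluation at these points is injective on the span of the list. So $f$ is determined, within this span, by at most $D_0$ pairs $(a,f(a))$ with $f(a)\in S_a$. This gives the bound $(\ell n)^{D_0}$.
\end{proof}

\section{Explicit Constructions}\label{sec:explicit}

Both proofs only require certain polynomials of small degree to be nonzero at the chosen point. At the price of a larger field, this can be arranged by the usual Kronecker substitution.

\begin{proposition}\label{prop:explicit}
The following statements hold.
\begin{enumerate}
\item Let $W\subseteq E$, $N\geq12L^3/\eps^2$, $n=N|W|$, and $\kappa=Ln^2$. Let $\gamma$ have degree at least $\kappa^N$ over $E$, and let $A=\bigcup_{i=1}^N(\gamma^{\kappa^{i-1}}+W)$. Then $|A|=n$, and $\rs(A,k)$ satisfies~(\ref{eq:avg}).
\item Let $n=q^d\geq2s_0q/\eps$ and $\kappa=(D_0+1)n^2$. Let $\gamma$ have degree at least $\kappa^d$ over $\efq$. Then $U=\linspan_{\efq}(\gamma,\gamma^{\kappa},\ldots,\gamma^{\kappa^{d-1}})$ satisfies the conclusions of Theorem~\ref{thm:sub}.
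\end{enumerate}
\end{proposition}

\begin{proof}
The substitution $t_i=Y^{\kappa^{i-1}}$ maps a nonzero polynomial in $N$ variables, of degree less than $\kappa$, to a nonzero polynomial in $Y$ of degree less than $\kappa^N$. Such a polynomial does not vanish at $\gamma$.

For 1), apply this to the differences of points of $\Acos$, and to one nonzero minor of order $L'k$ for each $(k+\eps n)$-connected pattern. These minors exist by Proposition~\ref{prop:gencos}, and Lemma~\ref{lem:pattern} completes the proof. For 2), apply it to the nonzero elements of $\Asub$ and to the minors $\Gamma$.
\end{proof}

An irreducible polynomial of a given degree over $E$ can be found deterministically in time polynomial in the degree, $\log|E|$, and $p$~\cite{Shoup}. So for fixed $q$, $L$, $\eps$, and $N$, the first code is constructed in time polynomial in $n$ and $\log|E|$.

\section{Examples}\label{sec:examples}

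Let $q=2$ and $R=1/4$, so the Johnson radius is $1/2$. Take $L=3$, $\eps=1/16$, and $N=2^{20}$. By Theorem~\ref{thm:main}, most unions of $N$ cosets of any subspace $W$ are $(33/64,3)$-list decodable, provided that $m\geq192|W|+\log_2(3n^2)$. The constants have not been optimized, and these parameters are not practical.

The next proposition shows what additive structure must cost. Its first part is the subspace polynomial argument of~\cite{BKR}, and its second part adapts the subcode argument of~\cite{GR}. We prove it in the appendix.

\begin{proposition}\label{prop:limits}
Let $A$ be a set of size $n$ that contains a coset of a subspace $W$ of dimension $e\geq2$, and let $|W|\leq k\leq n-|W|$.
\begin{enumerate}
\item Some word agrees with each of $(|W|-1)/(q-1)$ codewords of $\rs(A,k)$ in at least $k-1+|W|(q-1)/q^2$ positions.
\item For $1\leq r\leq e$, there are input sets of size at most $q$ whose list with agreement $k-1+|W|/q^r$ has size at least $q^{\binom{e}{r}}$.
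\end{enumerate}
\end{proposition}

Fix $q$ and the rate. By part 1), a union of $N$ cosets has lists of size $\Omega(n/N)$ at a gap of $\Omega(1/N)$ from capacity. Hence Corollary~\ref{cor:capacity} needs $\Omega(1/\eps)$ cosets.

If $A$ is a subspace, take $W$ of bounded codimension. Part 1) then gives lists of size $\Omega(n)$ at a constant gap. Part 2) gives, for every fixed $r$ and every small enough $\eps$, list recovery with lists of size $\exp(\Omega((\log n)^r))$. So the quasi-polynomial form of Theorem~\ref{thm:sub} is unavoidable for list recovery. Table~\ref{table:summary} summarizes the situation for list decoding.

\begin{table}
\begin{center}
\begin{tabular}{|l|c|c|}
\hline
Evaluation set & List size & $m$\\
\hline
Random points~\cite{AGL} & $O(1/\eps)$ & $O(\log n)$\\
\hline
Whole field~\cite{Zhu} & $n^{\omega(1)}$ & $\log_2n$\\
\hline
Any subspace (Prop.~\ref{prop:limits}) & $\Omega(n)$ & any\\
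\hline
Random subspace (Thm.~\ref{thm:sub}) & $2^{(\log n)^{O(1)}}$ & $n(\log n)^{O(1)}$\\
\hline
$O(\eps^{-5})$ cosets (Thm.~\ref{thm:main}) & $O(1/\eps)$ & $O(n)$\\
\hline
\end{tabular}
\vspace{0.2cm}
\caption{List sizes over $\ef_{2^m}$ at radius $1-R-\eps$, for small fixed $\eps$.}\label{table:summary}
\end{center}
\end{table}

\section{Conclusion}\label{sec:conclusion}

Invariance under a large subspace does not prevent an RS code from approaching list decoding capacity. In every characteristic, a bounded number of random cosets of an arbitrary subspace attains the generalized Singleton bound up to any fixed gap. A single random subspace has quasi-polynomial lists near capacity, which is the correct order of growth for list recovery.

Three questions remain. Does a random subspace have polynomial lists for list decoding near capacity? Does Corollary~\ref{cor:capacity} hold over fields of polynomial size? Can these codes be list decoded in polynomial time? Our operators act on the generic evaluation points and do not descend to the finite field, so they do not directly give an algorithm.

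\appendix

\begin{proof}[Proof of Proposition~\ref{prop:limits}]
After a translation we may assume that $W\subseteq A$. For $Z\subseteq A\setminus W$, let $P_Z=\prod_{a\in Z}(X-a)$. The sizes of $Z$ used below are available because $|W|\leq k\leq n-|W|$.

For 1), take $|Z|=k-1-|W|/q^2$, and let $y$ be the evaluation of $P_ZX^{|W|/q}$. For each hyperplane $V$ of $W$, put
$$
f_V=P_Z\cdot\left(X^{|W|/q}-\pi_V\right).
$$
Since $\pi_V$ is monic and linearized, $\deg(f_V)\leq|Z|+|W|/q^2<k$. The $f_V$ are distinct, and $f_V$ agrees with $y$ on $Z\cup V$. There are $(|W|-1)/(q-1)$ hyperplanes.

For 2), take $|Z|=k-1-|W|(1-q^{-r})$ and $S_a=P_Z(a)\efq$. Fix coordinates on $W$. Each coordinate function is a scalar multiple of $\pi_V$ for a hyperplane $V$, so it is a linear form in the monomials $X_j=X^{q^j}$, $0\leq j<e$. The products of $r$ distinct coordinates span an $\efq$-space of $q^{\binom{e}{r}}$ functions $W\to\efq$, each of degree at most $r$ in the $X_j$.

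We have $X_j^q=X_{j+1}$ for $j<e-1$, and $X_{e-1}^q$ is a linear form in the $X_j$ modulo $\pi_W$. These relations lower the degree in the $X_j$. Hence each of the functions is represented on $W$ by a polynomial $g$ whose exponents are less than $|W|$ and have at most $r$ nonzero base-$q$ digits. In particular, $\deg(g)\leq|W|(1-q^{-r})$. The polynomials $P_Zg$ are distinct codewords, and $(P_Zg)(a)\in S_a$ for all $a\in Z\cup W$.
\end{proof}

\end{document}
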